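\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lap}{\mathrm{Lap}}

\title{\bf A Short Proof of Private Query Release\\ from Iterative Constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Roth and Ullman showed that every \emph{iterative database
construction} gives a differentially private mechanism for answering queries
online. Its noise grows with the square root of the number of updates that
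the construction may need, however many queries are asked.

We give a short, self-contained proof of this theorem, for the original
mechanism and with a weaker requirement on the noise. Earlier proofs first
control the rounds without an update, using a noisy threshold or a count of
hidden events, and then apply a composition argument. We replace both stages
with one three-line calculation. It uses Bernoulli's inequality and the fact
that the difference of two probability densities integrates to zero. Markov's
inequality then finishes the proof of privacy.
\end{abstract}

\section{Introduction}

Suppose that a curator holds a sensitive graph, and that an analyst asks for
the sizes of a long sequence of cuts. One way to answer is to keep a public
\emph{hypothesis} about the graph. For each query the curator computes a noisy
answer and compares it with the prediction of the hypothesis. If they are
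close, she reports the prediction. Otherwise she reports the noisy answer and
uses it to correct the hypothesis. With a good correction rule, few
corrections are ever needed.

Gupta, Roth and Ullman~\cite{GRU12} call such a rule an \emph{iterative
database construction} (IDC). Their main theorem says that the procedure above,
given in full as Algorithm~\ref{alg}, works for every IDC. It combines the
privacy and utility theorems of their Section~4.

\begin{theorem}[\cite{GRU12}]\label{thm:main}
Let $\eps,\delta,\beta\in(0,1]$, and let $\U$ be an IDC that needs at most
$B\ge1$ updates at accuracy $\alpha$. Run Algorithm~\ref{alg} on $k$ queries
with
\[
\sigma=\frac{1000\sqrt B\,\log(4/\delta)}{\eps},
\qquad T=4\sigma\log(2k/\beta).
\]
Then it is $(\eps,\delta)$-differentially private. If $T\in[4\alpha/3,2\alpha]$,
it is also $(5T/4,\beta)$-accurate.
\end{theorem}

The hard part is privacy. A round without an update still reveals something,
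namely that the noisy answer was close to the prediction, and there can be
exponentially many such rounds.

\subsection{Our Results and Techniques}

We prove Theorem~\ref{thm:main} from first principles, for adaptively chosen
queries. Writing $L=\log(4/\delta)$, we show that privacy already holds for
\begin{equation}\label{eq:sigma}
\sigma\ \ge\ \sigma_0:=\frac{\sqrt{32L(B+L)}}{\eps}.
\end{equation}
Since $B+L\le 2BL$ for $B,L\ge1$, we have $\sigma_0\le 8\sqrt B\,L/\eps$.
Theorem~\ref{thm:main} therefore follows from Theorems~\ref{thm:privacy}
and~\ref{thm:utility} below, even with $8$ in place of $1000$.

The idea is as follows. Let $p$ and $q$ be the densities of the outcome of one
round on two adjacent databases, let $r=p/q$, and write $\bot$ for the outcome
``no update.'' By Bernoulli's inequality, the moment $\E_p[r^\lambda]$ exceeds
$1$ by at most $\lambda\int(p-q)r^\lambda$. This integral does not change when
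we subtract a constant from $r^\lambda$. We subtract $r(\bot)^\lambda$, and the
outcome $\bot$ drops out. The excess can thus be cancelled by a small discount
applied only when there is an update. No execution has more than $B$ updates,
so the moment of the whole transcript is bounded in terms of $B$ and not $k$.

\subsection{Related Work}

The IDC framework abstracts the mechanisms of Roth and
Roughgarden~\cite{RR10} and of Hardt and Rothblum~\cite{HR10}. We know of three
earlier routes to its privacy guarantee, compared in Table~\ref{tab}.

The proof in~\cite{GRU12}, following~\cite{HR10}, divides the noise values into
three ranges. It bounds the number of borderline rounds by a coupling and a
Chernoff bound, and then applies Azuma's inequality to the privacy loss.

The textbook proof, by Dwork and Roth~\cite[Chapters 3 and 5]{DR14}, uses the
sparse vector technique~\cite{DNRRV09}. It changes the mechanism: the threshold
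gets secret noise, and released answers get fresh noise. A change of variables
shows that each stretch between updates is private, and the advanced
composition theorem~\cite{DRV10} combines the stretches. The modified mechanism
needs less noise than~\eqref{eq:sigma} when $B\ll L$, and it has a version with
$\delta=0$. R\'enyi-divergence analyses of mechanisms with such secret
randomness appear in~\cite{ZW20,CLNSS23}.

Closest to this paper is the target-charging technique of Cohen and
Lyu~\cite{CL23}, which applies to the unchanged mechanism. The principle that a
private computation can be charged only for outcomes other than one designated
outcome is theirs (``NotPrior targets''). Their results also give the order of
magnitude in~\eqref{eq:sigma}. They write each round as a mixture of a public
and a private branch, simulate the interaction, bound the number of private
branches by a Chernoff bound, and apply advanced composition. Liu et
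al.~\cite{LCC26} replace the simulation with stochastic domination, and keep
the mixture, the tail bound and the composition theorem.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|p{5.3cm}|p{3.7cm}|}
\hline
Proof & Mechanism & Rounds without an update & Total privacy loss\\ \hline
\cite{HR10,GRU12} & original & three noise ranges, coupling, Chernoff bound
 & expected-loss lemma, Azuma's inequality\\ \hline
\cite{DR14} & modified & noisy threshold, change of variables
 & advanced composition\\ \hline
\cite{CL23,LCC26} & original & mixture decomposition, simulation or
 domination, tail bound & advanced composition or another accountant\\ \hline
Here & original &
 \multicolumn{2}{c|}{Claim~\ref{clm} and Markov's inequality}\\ \hline
\end{tabular}
\caption{Ingredients of the privacy proofs.}\label{tab}
\end{table}

Bounding a moment of the likelihood ratio and applying Markov's inequality is a
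standard method~\cite{ACG16,BS16,Mir17}. Multiplying discounted ratios over the
rounds is the argument behind R\'enyi filters~\cite{FZ21,Lec21}. Discounts that
depend on the outcome were introduced as \emph{ex-post R\'enyi privacy} by
Ghazi et al.~\cite{GKK25} and in~\cite{RKH25}. In that language,
Claim~\ref{clm} gives a purely private step an ex-post cost of zero at $\bot$
and a quadratic cost elsewhere. Our contribution is this claim and its proof,
which we have not seen before. The utility argument and the application in
Section~\ref{sec:fk} follow~\cite{GRU12}, and are included to make the paper
complete. We do not treat the separate results of~\cite{GRU12} on synthetic
data.

\section{Preliminaries}

A database over a finite universe $\X$ is a histogram $\D\in\mathbb{N}^{\X}$.
Two databases are \emph{adjacent} if $\|\D-\D'\|_1\le1$. Throughout, $\cQ$ is a
class of real-valued queries with $|Q(\D)-Q(\D')|\le1$ for adjacent databases.
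The main examples are \emph{linear queries} $Q(\D)=\langle Q,\D\rangle$ with
$Q\in[0,1]^{\X}$. Logarithms are natural, and all maps are measurable.

An analyst chooses each query after seeing the earlier answers. Her \emph{view}
consists of her coins, her queries and the answers.

\begin{definition}[Privacy and Accuracy]
A mechanism is \emph{$(\eps,\delta)$-differentially private}~\cite{DMNS06,DR14}
if, for every analyst, all adjacent $\D,\D'$ and every set $S$ of views,
\[
\Pr\nolimits_{\D}[S]\le e^\eps\Pr\nolimits_{\D'}[S]+\delta .
\]
It is \emph{$(a,\beta)$-accurate} on $\D$ if, for every analyst, with
probability at least $1-\beta$ every query $Q$ that she asks gets an answer
within $a$ of $Q(\D)$.
\end{definition}

The Laplace distribution $\Lap(\sigma)$ has density
$f(z)=e^{-|z|/\sigma}/(2\sigma)$. Shifting the argument by at most $1$ changes
$f$ by a factor between $e^{-1/\sigma}$ and $e^{1/\sigma}$. If
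$Z\sim\Lap(\sigma)$, then $\Pr[|Z|>z]=e^{-z/\sigma}$ for $z\ge0$.

Densities on $\Omega=\R\cup\{\bot\}$ are taken with respect to Lebesgue measure
plus a unit mass at $\bot$. Thus $\int_\Omega g=g(\bot)+\int_\R g$.

\section{Iterative Database Constructions}

We recall the definitions of~\cite{GRU12}. A \emph{hypothesis} $H$ is any
object that assigns a value $Q(H)$ to each $Q\in\cQ$. An \emph{update rule}
$\U$ has a fixed initial hypothesis, and maps a hypothesis, a query and an
approximate answer to a new hypothesis.

\begin{definition}[Database Update Sequence]
Let $\alpha>0$. A list $(H_i,Q_i,A_i)_{i=1}^{m}$ is an \emph{$\alpha$-update
sequence} for $\D$ if $H_1$ is the initial hypothesis,
$H_{i+1}=\U(H_i,Q_i,A_i)$ for $i<m$, and
\[
|Q_i(\D)-A_i|\ <\ \alpha\ \le\ |Q_i(\D)-Q_i(H_i)|
\qquad\text{for all } i\le m.
\]
\end{definition}

\begin{definition}[Iterative Database Construction]
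The rule $\U$ is a \emph{$B$-IDC at accuracy $\alpha$} for $\D$ if no
$\alpha$-update sequence for $\D$ is longer than $B$.
\end{definition}

Rounding down, we take $B$ to be an integer. It is a public parameter. In
applications it comes from a public bound on the size of the database. That
bound is needed only for accuracy, and privacy holds for all inputs.

\section{Query Release from Iterative Database Construction}

Algorithm~\ref{alg} is the mechanism of~\cite{GRU12}, with $\sigma$ and $T$ left
as parameters. Its threshold has no noise, and it releases the same noisy value
that it tested.

\begin{algorithm}[ht]
\caption{The online mechanism of~\cite{GRU12}}\label{alg}
\textbf{Input:} a database $\D$, an update rule $\U$, integers $B\ge0$ and
$k\ge1$, and reals $\sigma,T>0$.

Let $H$ be the initial hypothesis and let $C=0$. Draw independent
$Z_1,\dots,Z_k\sim\Lap(\sigma)$.

\textbf{For} $t=1,\dots,k$, receive $Q_t\in\cQ$ and do the following.
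\begin{enumerate}
\item If $C=B$, answer $Q_t(H)$.
\item If $C<B$, let $A_t=Q_t(\D)+Z_t$.
 \begin{enumerate}
 \item If $|A_t-Q_t(H)|\le T$, answer $Q_t(H)$.
 \item Otherwise \emph{update}: answer $A_t$, and set
   $H\leftarrow\U(H,Q_t,A_t)$ and $C\leftarrow C+1$.
 \end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{remark}
The pseudocode in~\cite{GRU12} halts when $C=B$. The analyst can track $H$ and
$C$ herself, since a round is an update exactly when its answer differs from
$Q_t(H)$. She can therefore carry out Step~1 on her own, and the two versions
give her the same information. We write the step out so that every query has
an answer even when all $B$ updates are used.
\end{remark}

\subsection{Privacy Analysis}

\begin{theorem}\label{thm:privacy}
Let $\eps,\delta\in(0,1]$ and $L=\log(4/\delta)$. If
$\sigma\ge\sigma_0=\sqrt{32L(B+L)}/\eps$, then Algorithm~\ref{alg} is
$(\eps,\delta)$-differentially private, for every $\U$, $T$ and $k$.
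\end{theorem}

The proof applies the following claim once in each round.

\begin{claim}\label{clm}
Let $p,q$ be probability densities on $\Omega$ with
$e^{-\eta}q\le p\le e^{\eta}q$. Let $r=p/q$, with $r=1$ where both vanish. If
$\lambda\ge1$ and $\kappa:=8\lambda^2\eta^2<1$, then
\[
\E_{v\sim p}\Big[r(v)^\lambda\,(1-\kappa)^{\mathbf 1[v\ne\bot]}\Big]\le1 .
\]
\end{claim}

\begin{proof}
Bernoulli's inequality gives $1-r^{-\lambda}\le\lambda(1-1/r)$. Multiplying by
$p\,r^\lambda$ and integrating,
\begin{align*}
\int_\Omega p\,r^\lambda-1
\ \le\ \lambda\int_\Omega(p-q)\,r^\lambda
&=\lambda\int_\R(p-q)\big(r^\lambda-r(\bot)^\lambda\big)\\
&=\lambda\int_\R p\,r^\lambda\Big(1-\frac1r\Big)
   \Big(1-\frac{r(\bot)^\lambda}{r^\lambda}\Big)\\
&\le\lambda\cdot2\eta\cdot4\lambda\eta\int_\R p\,r^\lambda
\ =\ \kappa\int_\R p\,r^\lambda .
\end{align*}
The first equality holds because $\int_\Omega(p-q)=0$ and the new integrand
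vanishes at $\bot$. The last inequality uses $|1-e^x|\le2|x|$, valid for
$|x|\le1$, once with $|x|\le\eta$ and once with $|x|\le2\lambda\eta<1$.
Rearranging gives
$p(\bot)r(\bot)^\lambda+(1-\kappa)\int_\R p\,r^\lambda\le1$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
If $B=0$ the database is never read, so let $B\ge1$. Fix adjacent $\D,\D'$.
Averaging over the analyst's coins, we may assume that she is deterministic.
Put $v_t=A_t$ if round $t$ is an update, and $v_t=\bot$ otherwise. The prefix
$v_{<t}$ determines $H$, $C$ and $Q_t$ at the start of round $t$, and
$v=(v_1,\dots,v_k)$ determines the view. So it suffices to consider events
about $v$. Set
\[
\eta=\frac1{\sigma_0},\qquad \lambda=\frac{2L}{\eps}\ge1,\qquad
\kappa=8\lambda^2\eta^2=\frac{L}{B+L}<1 .
\]

Let $p_t$ and $q_t$ be the densities of $v_t$ given $v_{<t}$, under $\D$ and
$\D'$ respectively. If $C=B$, both are the point mass at $\bot$. Otherwise
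$v_t$ is obtained from $A_t$ by collapsing the same interval
$[Q_t(H)-T,\,Q_t(H)+T]$ to $\bot$, and the two densities of $A_t$ are shifts of
$f$ at most $1$ apart. In both cases $e^{-\eta}q_t\le p_t\le e^{\eta}q_t$.

Let $r_t=p_t(v_t)/q_t(v_t)$, so that $R=\prod_t r_t$ is the likelihood ratio of
$v$. By Claim~\ref{clm}, under $\D$ each factor
$r_t^\lambda(1-\kappa)^{\mathbf 1[v_t\ne\bot]}$ has expectation at most $1$ given
$v_{<t}$. Hence the product of the $k$ factors has expectation at most $1$. At
most $B$ of the $v_t$ differ from $\bot$, so this product is at least
$(1-\kappa)^BR^\lambda$. Therefore
\[
\E_{\D}[R^\lambda]\le(1-\kappa)^{-B}=(1+L/B)^B\le e^{L}.
\]
By Markov's inequality,
$\Pr_{\D}[R>e^\eps]\le e^{L-\lambda\eps}=e^{-L}\le\delta$. For every event $S$ we
conclude that
\[
\Pr\nolimits_{\D}[S]\le\Pr\nolimits_{\D}[S\text{ and }R\le e^\eps]+\delta
\le e^\eps\Pr\nolimits_{\D'}[S]+\delta.\qedhere
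\]
\end{proof}

\subsection{Utility Analysis}

\begin{theorem}\label{thm:utility}
Let $\U$ be a $B$-IDC at accuracy $\alpha$ for $\D$, and let $\sigma,\beta>0$.
If $T\ge4\sigma\log(k/\beta)$ and $T\in[4\alpha/3,2\alpha]$, then
Algorithm~\ref{alg} is $(5T/4,\beta)$-accurate on $\D$.
\end{theorem}

\begin{proof}
Except with probability $ke^{-T/(4\sigma)}\le\beta$, we have $|Z_t|\le T/4$ for
all $t$. Assume this. Then the answers in Step~2(a) have error at most
$T+T/4$, and those in Step~2(b) have error at most $T/4$.

It remains to consider Step~1. Just before each update,
\[
|Q_t(\D)-A_t|\le T/4<\alpha
\qquad\text{and}\qquad
|Q_t(\D)-Q_t(H)|>3T/4\ge\alpha ,
\]
so the updates form an $\alpha$-update sequence. In Step~1 this sequence has
length $B$. If $|Q_t(\D)-Q_t(H)|\ge\alpha$, we could append $(H,Q_t,Q_t(\D))$ and
get one of length $B+1$, which is impossible. So the error in Step~1 is less
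than $\alpha\le 3T/4$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For the usual constructions
$B$ is proportional to $1/\alpha^2$, and the parameters can be chosen
explicitly.

\begin{corollary}\label{cor}
Let $\eps,\delta,\beta\in(0,1]$ and $K>0$. Suppose that for each $\alpha>0$ we
have a $\lfloor K/\alpha^2\rfloor$-IDC at accuracy $\alpha$ for all databases in
some family. Then there is an $(\eps,\delta)$-differentially private mechanism
for $k$ adaptive queries that is $(a,\beta)$-accurate on that family, where
\[
a=10\,K^{1/4}\sqrt{\frac{\log(4/\delta)\log(2k/\beta)}{\eps}} .
\]
\end{corollary}

\begin{proof}
Let $\ell=\log(2k/\beta)$. Take $\alpha=4K^{1/4}\sqrt{L\ell/\eps}$,
$B=\lfloor K/\alpha^2\rfloor$, $T=2\alpha$ and $\sigma=\alpha/(2\ell)$.
Theorem~\ref{thm:utility} gives error at most $5\alpha/2=a$. If $B=0$, the
database is never read. Otherwise
$\sigma=8\sqrt K\,L/(\alpha\eps)\ge8\sqrt B\,L/\eps\ge\sigma_0$, and
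Theorem~\ref{thm:privacy} applies.
\end{proof}

\begin{remark}
For linear queries on databases of size $n$, the known update bounds are
$K=O(n^2\log|\X|)$ for multiplicative weights and
$K=O(n^2\log|\X|\log|\cQ|)$ for the median mechanism~\cite{HR10,RR10,GRU12}.
Substituting them in Corollary~\ref{cor} gives the error bounds
of~\cite{GRU12} for these two mechanisms.
\end{remark}

\section{The Frieze/Kannan Construction and Cut Queries}\label{sec:fk}

We end by recovering the application to graphs. It uses the IDC
that~\cite{GRU12} derived from the decomposition of Frieze and
Kannan~\cite{FK99} (see also~\cite{TTV09}). Hypotheses are vectors in $\R^{\X}$,
with $Q(H)=\langle Q,H\rangle$. The initial hypothesis is $0$, and
\[
\U(H,Q,A)=H+\operatorname{sign}\big(A-Q(H)\big)\,\frac{\alpha}{|\X|}\,Q .
\]

\begin{theorem}[\cite{GRU12}]
For linear queries and databases with $\|\D\|_2^2\le n_2$, this rule is a
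$\lfloor n_2|\X|/\alpha^2\rfloor$-IDC at accuracy $\alpha$. Thus
Corollary~\ref{cor} applies with $K=n_2|\X|$.
\end{theorem}

\begin{proof}
Let $(H,Q,A)$ be a term of an $\alpha$-update sequence, and let $H'=\U(H,Q,A)$.
Since $|Q(\D)-A|<|Q(\D)-Q(H)|$, the numbers $A-Q(H)$ and
$\langle Q,\D-H\rangle$ have the same sign. Hence
\[
\|\D-H\|_2^2-\|\D-H'\|_2^2
=\frac{2\alpha}{|\X|}\,|\langle Q,\D-H\rangle|
 -\frac{\alpha^2}{|\X|^2}\,\|Q\|_2^2
\ \ge\ \frac{\alpha^2}{|\X|}.
\]
The squared distance starts at no more than $n_2$ and is never negative, which
bounds the number of terms.
\end{proof}

\begin{remark}
For graphs on a vertex set $V$ with at most $m$ edges, we have $n_2=m$ and
$|\X|=\binom{|V|}{2}$. A cut query between two vertex sets counts each edge at
most twice, so half of it is a linear query. There are $k=4^{|V|}$ such
queries. For $\beta\ge2^{-|V|}$, they can therefore all be answered with error
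$O\big(m^{1/4}|V|\sqrt{\log(4/\delta)/\eps}\big)$.
\end{remark}

\end{document}
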